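# Random reshuffling without convexity: larger step sizes and a matching lower bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** For sums of $n$ smooth nonconvex functions, the best known complexity of random reshuffling contains the term $nL\Delta/\varepsilon^2$, which is the cost of full gradient descent. Under the same assumptions, we replace the factor $n$ by $\min\{n/\log n,\ n^{2/3}+\sqrt{nd\log n}\}$ in dimension $d$. At moderate accuracy we replace it by $(d+\sigma^2/\varepsilon^2)\log n$. We also prove a lower bound for constant step sizes, which matches up to absolute constants when $d\ge n$. In high dimension, reshuffling retains the guarantee of with-replacement SGD up to step sizes of order $\log n/(nL)$. At a larger constant multiple of that step size, its error can exceed that of SGD by a factor of order $n/\log n$.

## 1. Setting and previous results

Let $F=\frac1n\sum_{i=1}^n f_i$ on $\mathbb R^d$, with $n\ge2$, and write $\xi_i=\nabla f_i-\nabla F$. We use the assumptions of Nguyen, Tran-Dinh, Phan, Nguyen and van Dijk [1]: every $\nabla f_i$ is $L$-Lipschitz, $F(x_0^1)-\inf F\le\Delta$, and
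$$
\frac1n\sum_i|\xi_i(x)|^2\le\sigma^2+\Theta|\nabla F(x)|^2\qquad\text{for all }x.
$$
In epoch $t$, random reshuffling (RR) draws a fresh uniform permutation $\pi_t$ and sets
$$
x_k^t=x_{k-1}^t-\gamma\nabla f_{\pi_t(k)}(x_{k-1}^t)\quad(1\le k\le n),\qquad x_0^{t+1}=x_n^t .
$$
We measure the error of a uniformly chosen iterate:
$$
\operatorname{Err}=\frac1{nT}\sum_{t=1}^T\sum_{k=0}^{n-1}\mathbb E|\nabla F(x_k^t)|^2 .
$$
Let $N(\varepsilon)$ be the least $nT$ for which some constant $\gamma$ gives $\operatorname{Err}\le\varepsilon^2$ on all instances with the given parameters. Put $\tau=L\Delta/\varepsilon^2$. The symbols $\lesssim,\gtrsim,\asymp,O(\cdot)$ hide absolute constants only.

**Nonconvex upper bounds.** Theorem 3 of [1], like the analysis of Mishchenko, Khaled and Richtárik [2], bounds the mean squared gradient at epoch starts by
$$
O\Big(\frac{\Delta}{\gamma nT}+\gamma^2L^2n\sigma^2\Big).
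$$
It requires $\gamma L\lesssim1/(n+\sqrt{n\Theta})$. The resulting complexity is
$$
O\Big(n+\tau\big(n+\sqrt{n\Theta}+\sqrt n\,\sigma/\varepsilon\big)\Big).\tag{1}
$$
For $\Theta=0$, Koloskova, Doikov, Stich and Jaggi [3] allow $\gamma L\lesssim1$. Their noise term for RR is $n\sigma^2\min\{\gamma L,\gamma^2L^2n\}$, which improves (1) only when $\varepsilon\gtrsim\sigma$. To my knowledge, (1) is the best known bound for $\varepsilon\le\sigma$. It never beats the cost $n\tau$ of gradient descent, a gap highlighted in [4, §9.2.2].

**Convex problems.** For convex components, Liu [5] recently proved that RR dominates SGD for all $\gamma<2/L$. Last-iterate results for large steps appear in [6, 7]. Lower bounds for convex instances appear in [5, 8, 9].

## 2. New results

Define
$$
\Lambda=\min\Big\{\frac n{\log n},\ n^{2/3}+\sqrt{nd\log n}\Big\},\qquad \bar d=\min\{d,n\}.
$$
Below, $c,C,n_0$ are suitable positive absolute constants.

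**Theorem 1.** If $\gamma L\le c/(\Lambda+\sqrt{n\Theta})$, then for every $T\geq 1$,
$$
\operatorname{Err}\lesssim\frac{\Delta}{\gamma nT}+\Phi,\qquad \Phi=\sigma^2\min\{\gamma L,\gamma^2L^2n\}.
$$

**Theorem 2.** If $\Theta=0$ and $\gamma L\le c/(d\log n)$, then the same bound holds with
$$
\Phi=\sigma^2\Big(\gamma L+\frac{d\log n}{n}\Big)\log n .
$$

**Theorem 3.** Let $n\ge n_0$, $d\ge n^{1/3}$, $\sigma>0$ and $\gamma L\ge C\log n/\sqrt{n\bar d}$. There is an instance with the following properties.

- $F$ is a convex quadratic, $x_0^1$ minimizes $F$, and $|\xi_i(x)|\le\sigma$ for all $i,x$.
- In every epoch, conditionally on the past, with probability at least $1/200$,
$$
|\nabla F(x_k^t)|^2\ge c\sigma^2\bar d/n\qquad\text{for all }3n/4\le k\le n.
$$

In particular, $\operatorname{Err}\gtrsim\sigma^2\bar d/n$ for every $T$.

Take $d\ge n$ and $\gamma L=C\log n/n$. On this instance RR has error $\gtrsim\sigma^2$. The standard bound $2\Delta/(\gamma nT)+\gamma L\sigma^2$ for with-replacement SGD [10] gives $O(\sigma^2\log n/n)$. So the dominance of RR over SGD fails for nonconvex components, even when their average is convex.

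**Corollary 4.** Let $M=\min\{\sigma^2/\varepsilon^2,\ \sqrt n\,\sigma/\varepsilon\}$.

(a) For all parameters, $N(\varepsilon)\lesssim n+\tau(\Lambda+\sqrt{n\Theta}+M)$.

(b) If $\Theta=0$ and $\varepsilon^2\ge C\sigma^2d\log^2n/n$, then $N(\varepsilon)\lesssim n+\tau(d+\sigma^2/\varepsilon^2)\log n$.

(c) If $n\ge n_0$ and $\varepsilon^2\le c\min\{L\Delta,\sigma^2\bar d/n\}$, then $N(\varepsilon)\gtrsim n+\tau(\sqrt{n\bar d}/\log n+M)$.

For $\Theta=0$ and $d\ge n$, in the range of (c), this determines the complexity:
$$
\boxed{\,N(\varepsilon)\asymp n+\frac{L\Delta}{\varepsilon^2}\left(\frac n{\log n}+\min\Big\{\frac{\sigma^2}{\varepsilon^2},\frac{\sqrt n\,\sigma}{\varepsilon}\Big\}\right).}
$$
For $\Theta=0$ and $d<n$, parts (a) and (c) differ by at most $O(\log^{3/2}n)$.

In low dimension the gain over (1) is polynomial. For $\Theta=0$, $d\le n^{1/3}/\log n$ and $\sigma/\varepsilon\le n^{1/3}$, the coefficient of $\tau$ drops from $n$ to $O(n^{2/3})$. For bounded $d$ and $\sigma/\varepsilon$, it drops to $O(\log n)$.

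**Corollary 5 (last iterate).** In Theorem 1 or 2, suppose also that $|\nabla F|^2\ge2\mu(F-\inf F)$ and $\gamma\mu n\le1$. Then
$$
\mathbb EF(x_n^T)-\inf F\le e^{-c\mu\gamma nT}\Delta+C\Phi/\mu .
$$

**Scope.** Our criterion averages over all iterates, whereas [1] averages over epoch starts. For $\gamma Ln\le1/4$, our proof bounds both. The term $\tau\sqrt n\,\sigma/\varepsilon$ is unchanged when $\varepsilon\le\sigma/\sqrt n$, and (c) shows that it is necessary. The lower bounds concern constant step sizes, and the hard instance may depend on $\gamma$. We do not claim optimal dependence on $\Theta$.

**Ideas used.** Blocks of length about $1/(\gamma L)$ come from [3]. Our stability step builds on the permutation couplings of [11] and the stability recursion of [12]. Covering arguments for example orderings appear in [13]. The lower bound draws on memorization constructions in nonsmooth stochastic convex optimization [14, 15].

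We use two standard facts about sampling without replacement.

**(S1)** The mean of $m$ draws from a family of vectors is unbiased. Its variance is at most $1/m$ times the family's mean squared norm [2, Lemma 1].

**(S2)** Suppose a family of real numbers has mean zero, absolute values at most $A$, and mean square at most $\omega^2$. The mean of $m$ draws exceeds $\omega\sqrt{2u/m}+2Au/(3m)$ with probability at most $e^{-u}$. This is Bernstein's inequality, which holds without replacement by [16, Theorem 4].

## 3. Upper bounds

Rescale so that $L=1$. Then each $\xi_i$ is $2$-Lipschitz. Put $h=\gamma n$. Fix an epoch, drop its index, and condition on its starting point $x_0$. Implied constants in this section do not depend on the small constant $c$ in the step-size conditions.

We will show that, for absolute constants $c_1,C_1>0$,
$$
\mathbb EF(x_n)\le F(x_0)-c_1\gamma\sum_{k<n}\mathbb E|\nabla F(x_k)|^2+C_1h\Phi.\tag{2}
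$$
Summing (2) over epochs proves Theorems 1 and 2.

Write
$$
V=\frac1n\sum_i|\xi_i(x_0)|^2,\qquad r^2=\frac1n\sum_i|\nabla f_i(x_0)|^2=V+|\nabla F(x_0)|^2 .
$$
We have $|x_k-x_0|\le(1+\gamma)|x_{k-1}-x_0|+\gamma|\nabla f_{\pi(k)}(x_0)|$. Hence, for every permutation,
$$
|x_k-x_0|\le he^hr\le e^{2h}r.\tag{3}
$$
If $r=0$, then (2) is trivial, so assume $r>0$.

### 3.1 Descent over a block

**Lemma 6.** Let $z_0,\dots,z_B$ be consecutive iterates using indices $i_1,\dots,i_B$, with $t=\gamma B\le1/4$. Define
$$
g=\nabla F(z_0),\quad S_j=\sum_{l\le j}\xi_{i_l}(z_0),\quad P^2=\frac{\gamma^2}B\sum_{j<B}|S_j|^2,\quad \rho^2=\frac{|S_B|^2}{B^2}+P^2 .
$$
Then
$$
F(z_B)\le F(z_0)-\tfrac t3|g|^2+4t\rho^2,\qquad 
|z_B-z_0|^2+\frac1B\sum_{j<B}|\nabla F(z_j)|^2\lesssim|g|^2+\rho^2 .
$$

*Proof.* Let $A^2=\frac1B\sum_{j<B}|z_j-z_0|^2$. Smoothness gives
$$
|z_j-z_0+\gamma jg+\gamma S_j|\le tA\qquad(j\le B).
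$$
Thus $A\le t|g|+P+tA$, so $A\le|g|/3+4P/3$. Also $z_B-z_0=-t(g+v)$ with $|v|\le|S_B|/B+A$. It follows that $|v|^2\le\frac29|g|^2+8\rho^2$. Since $t^2\le t$,
$$
F(z_B)\le F(z_0)-t\langle g,g+v\rangle+\tfrac t2|g+v|^2=F(z_0)-\tfrac t2|g|^2+\tfrac t2|v|^2 .
$$
This proves the first claim. The second follows from the bounds on $A$ and $v$. ∎

If $h\le1/4$, apply the lemma to the whole epoch. Then $S_n=0$, and (S1) gives $\mathbb E\rho^2\le\gamma^2nV$. Since $\gamma^2n\Theta\le c^2$,
$$
\mathbb EF(x_n)\le F(x_0)-\tfrac h4|\nabla F(x_0)|^2+4h\gamma^2n\sigma^2.\tag{4}
$$
Together with the second claim of the lemma, this proves (2) for both theorems.

**From now on, $h>1/4$.** Both step-size conditions give $\gamma\le2c$, so $1/n\le8c$.

Let $B=\lfloor1/(8\gamma)\rfloor$. Split the epoch into $q=\lfloor n/B\rfloor$ blocks with lengths in $[B,2B)$. Each block has $t\in[1/16,1/4]$. Moreover $4h\le q\le16h$ and $q\le n$.

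Number the blocks backwards as $a=q,\dots,1$. Block $a$ runs from $y_a$ to $y_{a-1}$, so $y_q=x_0$ and $y_0=x_n$. Let $R_a$ be the set of indices still unused at $y_a$. Its size satisfies $m_a\ge a/(16\gamma)$. Define
$$
b_R(x)=\frac1{|R|}\sum_{i\in R}\xi_i(x),\qquad \beta_a=b_{R_a}(y_a),\qquad v_a=\frac1{m_a}\sum_{i\in R_a}|\xi_i(y_a)|^2 .
$$
Thus $\beta_a$ is the bias of the unused gradients, and $\beta_q=0$.

Let $\rho_a$ be the quantity in Lemma 6 for block $a$. Put
$$
\mathcal G=\sum_a\mathbb E|\nabla F(y_a)|^2,\quad \mathcal E=\sum_a\mathbb E\rho_a^2,\quad \mathcal B=\sum_a\mathbb E|\beta_a|^2,\quad \mathcal V=\sum_a\mathbb Ev_a,
$$
where the sums run over $1\le a\le q$. Finally, let $Z_a=\mathbb E(|\nabla F(y_a)|^2+\rho_a^2)$ and $Z=\sum_aZ_a=\mathcal G+\mathcal E$.

Conditionally on the past, (S1) gives $\mathbb E|S_j|^2\le j^2|\beta_a|^2+jv_a$ within block $a$. Therefore
$$
\mathcal E\lesssim\mathcal B+\gamma\mathcal V.\tag{5}
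$$
Lemma 6 and Cauchy–Schwarz give, for $a<a'$,
$$
\mathbb E|y_a-y_{a'}|^2\lesssim(a'-a)\sum_{a<j\le a'}Z_j\le qZ.\tag{6}
$$

It suffices to prove
$$
\mathcal E\lesssim cZ+h\Phi.\tag{7}
$$
Indeed, for small $c$ this gives $\mathcal E\le\mathcal G/99+O(h\Phi)$. Lemma 6 then yields
$$
\mathbb EF(x_n)\le F(x_0)-\mathcal G/48+\mathcal E\le F(x_0)-\mathcal G/100+O(h\Phi).\tag{8}
$$
It also yields $\gamma\sum_{k<n}\mathbb E|\nabla F(x_k)|^2\lesssim Z\lesssim\mathcal G+h\Phi$. These two bounds imply (2).

### 3.2 A dimension-free bound on the bias

**Lemma 7.** If $h\le c\log n$, then $\mathcal B\lesssim\gamma qr^2+cZ$.

*Proof.* Fix $a$ and write $y_a=x_k$. Let $\varphi_R(x)=b_R(x)-b_R(x_0)$. By (S1),
$$
\mathbb E|b_{R_a}(x_0)|^2\le V/m_a\lesssim\gamma r^2 .
$$
It remains to bound $\varphi_{R_a}(x_k)$.

Let $\ell=\lceil n^{1/4}\rceil$. For small $c$ we have $\ell\le n/(16h)\le m_a$. Let $I=\{k+1,\dots,k+\ell\}$, and let $J$ be a uniform $\ell$-subset of $[n]$ independent of $\pi$.

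Form $\pi'$ from $\pi$ by exchanging the entries in positions $I\setminus J$ with those in positions $J\setminus I$, matched in increasing order. Let $x'_j$ be the iterates under $\pi'$, and set $Q=\pi(J)=\pi'(I)$. Given $J$, both permutations are uniform. Given $\pi$, the set $Q$ is a uniform $\ell$-subset of $[n]$.

Given the first $k$ entries of $\pi'$, the set $Q$ is a uniform $\ell$-subset of its unused indices. Jensen's inequality and (S1) therefore give
$$
\begin{aligned}
\mathbb E|\varphi_{R_a}(x_k)|^2\le\mathbb E|\varphi_Q(x'_k)|^2
&\le2\mathbb E|\varphi_Q(x_k)|^2+8\mathbb E|x_k-x'_k|^2\\
&\le\frac8\ell\,\mathbb E|x_k-x_0|^2+8\mathbb E|x_k-x_k'|^2 .
\end{aligned}
$$
The two trajectories satisfy
$$
|x_j-x_j'|\le(1+\gamma)|x_{j-1}-x'_{j-1}|+\gamma|\nabla f_{\pi(j)}(x_{j-1})-\nabla f_{\pi'(j)}(x_{j-1})| .
$$
Given $J$, the last norm vanishes outside at most $2\ell$ fixed positions. At each such position its conditional root mean square is at most $2r+2e^{2h}r$, by (3). For $c\le1/24$ we have $e^{6h}\le n^{1/4}$, so
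$$
\mathbb E|x_k-x_k'|^2\le64\ell^2\gamma^2e^{6h}r^2\lesssim\gamma r^2\,hn^{-1/4}\lesssim\gamma r^2 .
$$
Summing over $a$ and using (6) gives $\mathcal B\lesssim\gamma qr^2+q^2n^{-1/4}Z$. Finally, $q^2n^{-1/4}\lesssim c$. ∎

### 3.3 Dimension-dependent bounds on the bias

**Lemma 8.** Let $u\ge1$ and $D=d\log n+u$. With probability at least $1-e^{-u}$, the following holds for all $a$ and all $x,x'$ within distance $e^{2n}r$ of $x_0$:
$$
|b_{R_a}(x)-b_{R_a}(x')|\lesssim\sqrt{D/m_a}\,|x-x'|+\zeta,\tag{9}
$$
where $\zeta=n^{-2}(r+|x-x_0|+|x'-x_0|)$. If $\Theta=0$, then on the same event
$$
|b_{R_a}(x)-b_{R_a}(x')|\lesssim\sigma\sqrt{D/m_a}+(D/m_a)|x-x'|+\zeta.\tag{10}
$$

*Proof.* If $D>m_a$, both claims follow because $b_{R_a}$ is $2$-Lipschitz. Assume $D\le m_a$.

For $j=0,\dots,3n$, take an $n^{-2}2^{j-1}r$-net of the ball of radius $2^jr$ about $x_0$. Their union can be chosen to have at most $(3n+1)(1+4n^2)^d$ points. It approximates each relevant $x$ within $n^{-2}(r+|x-x_0|)$. Also take a $\frac12$-net of the unit sphere with at most $5^d$ points.

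Fix net points $x,x'$ and a net direction $w$. The numbers $\langle w,\xi_i(x)-\xi_i(x')\rangle$ have mean zero and are bounded by $2|x-x'|$. If $\Theta=0$, their mean square is also at most $4\sigma^2$.

Each $R_a$ is a uniform subset of its size, and there are $e^{O(d\log n)}$ choices of $(a,x,x',w)$. Thus (S2) and a union bound prove both claims at net points, without $\zeta$. Passing to general points costs $O(\zeta)$. ∎

Next we compare each block with an earlier block at which about twice as many indices were unused.

**Lemma 9.** There is $s\in\{0,1\}$ such that, with $a'=\min\{2a+s,q\}$ and $\Gamma_a=b_{R_a}(y_a)-b_{R_a}(y_{a'})$,
$$
\mathcal B\lesssim\gamma(\mathcal V+qV)+\sum_{a<q}\mathbb E|\Gamma_a|^2 .
$$

*Proof.* The indices $2a$ and $2a+1$ are all distinct, and $\beta_q=0$. So one choice of $s$ satisfies $\sum_{a<q}\mathbb E|\beta_{a'}|^2\le\mathcal B/2$. Write
$$
\beta_a=\beta_{a'}+\big(b_{R_a}(y_{a'})-\beta_{a'}\big)+\Gamma_a .
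$$
Given the history up to $y_{a'}$, the set $R_a$ is a uniform $m_a$-subset of $R_{a'}$. By (S1), the middle term has second moment at most $16\gamma\,\mathbb Ev_{a'}$.

The map $a\mapsto a'$ repeats only the value $q$, and $v_q=V$. Minkowski's inequality now gives
$$
\sqrt{\mathcal B}\le\sqrt{\mathcal B/2}+4\sqrt{\gamma(\mathcal V+qV)}+\Big(\sum_{a<q}\mathbb E|\Gamma_a|^2\Big)^{1/2}.
$$
Rearranging proves the lemma. ∎

### 3.4 Proof of Theorem 1

The step-size condition gives $\gamma^2n\Theta\le c^2$ and at least one of the following:

1. $h\le c\log n$;
2. $h\le cn^{1/3}$ and $h^2d\log n\le c^2n$.

In both cases $h^2/n\lesssim h^3/n\lesssim c$. Since $r^2\le\sigma^2+(1+\Theta)Z$,
$$
\gamma qr^2\lesssim h\gamma\sigma^2+cZ.\tag{11}
$$
Lipschitz continuity gives $\mathbb Ev_a\le2V+8\mathbb E|y_a-x_0|^2$. By (6),
$$
\gamma\mathcal V\lesssim\gamma qr^2+\gamma q^2Z\lesssim h\gamma\sigma^2+cZ.\tag{12}
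$$
Since $h>1/4$, we have $\Phi\asymp\gamma\sigma^2$. In case 1, Lemma 7 and (5), (11), (12) prove (7).

In case 2, apply Lemma 8 with $u=4h+4\log n$. Then $D\gamma q\lesssim(d\log n+h)h^2/n\lesssim c$. On the event of that lemma, use (9), (6) and $a'-a\le2a$. Off the event, (3) gives $|\Gamma_a|\le4e^{2h}r$. Hence
$$
\mathbb E|\Gamma_a|^2\lesssim\frac{D\gamma}{a}\,aZ+n^{-4}(r^2+qZ).
$$
The sum over $a$ is $O(cZ+\gamma qr^2)$. Lemma 9 and (5), (11), (12) again prove (7). ∎

### 3.5 Proof of Theorem 2

Now $\Theta=0$, so $v_a\le n\sigma^2/m_a\lesssim h\sigma^2/a$. Thus $\mathcal V+qV\lesssim h\sigma^2\log n$.

Apply Lemma 8 with $u=4\log n$. Then $D\asymp d\log n$ and $D\gamma\lesssim c$. Use (10) on its event and the bound $|\Gamma_a|\le2\sqrt n\,\sigma$ off it. With (6), this gives
$$
\mathbb E|\Gamma_a|^2\lesssim\frac{\sigma^2D\gamma}a+\frac{D^2\gamma^2}a\sum_{a<j\le a'}Z_j+n^{-4}(r^2+qZ)+n^{-3}\sigma^2 .
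$$
For each $j$, we have $\sum_{a:\,a<j\le2a+1}1/a\le2$. Since $r^2\le\sigma^2+Z$,
$$
\sum_{a<q}\mathbb E|\Gamma_a|^2\lesssim\sigma^2D\gamma\log n+cZ .
$$
Lemma 9 and (5) give $\mathcal E\lesssim cZ+\gamma\sigma^2(h+d\log n)\log n$, which is (7). ∎

### 3.6 Proof of Corollary 5

Let $\delta=F(x_0)-\inf F$ and $\delta'=\mathbb EF(x_n)-\inf F$. If $h\le1/4$, then (4) gives $\delta'\le(1-\mu h/2)\delta+O(h\Phi)$.

If $h>1/4$, Lemma 6 gives $\mathbb EF(x_n)\le\mathbb EF(y_a)+\mathcal E$ for every $a$. Averaging over $a$ yields $\delta'\le\mathcal G/(2\mu q)+\mathcal E$. Since $\mu h\le1$, it follows that $\mu h\delta'\lesssim\mathcal G+h\Phi$. By (8),
$$
(1+c_2\mu h)\delta'\le\delta+O(h\Phi)
$$
for an absolute $c_2>0$. Iterating either recursion proves the claim. ∎

## 4. Proof of Theorem 3

The iterate will record statistics of the first half of each epoch. It then uses them to enter a cone in which the unused components have negative average radial curvature. The second half of the epoch pushes it away from the minimizers.

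We build the instance for one step size, with smoothness and noise bounded by an absolute constant, and rescale at the end. Set
$$
p=\lfloor\bar d/14\rfloor,\quad \mu=\frac1{30}\sqrt{\frac pn},\quad \gamma=\frac{40\log n}{\mu n},\quad \lambda=\frac\gamma n,\quad k_0=\lfloor n/2\rfloor,\quad \eta=\gamma\sqrt n\log n .
$$
Throughout, $n$ is large. Since $p\ge n^{1/3}/15$, we have, uniformly in $d$,
$$
\eta=o(1),\qquad n\gamma^2=o(1),\qquad \gamma=o(\mu),\qquad \gamma\ge1/n.\tag{13}
$$
The variables are $(z,y)\in\mathbb R^{p+1}\times\mathbb R^{12p}$. Any further coordinates are unused.

### 4.1 The instance

**Signs.** Form $\lfloor n/2\rfloor$ disjoint pairs of indices, and give the members of each pair the signs $s_i=+1$ and $s_i=-1$. Distribute the pairs as evenly as possible among $p$ groups. Each group has at most $n/p$ pairs. Let $j(i)$ be the group of $i$. An unpaired index gets $s_i=0$ and an arbitrary group.

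Define $a_i\in\mathbb Z^{p+1}$ as follows. Its first $p$ coordinates are $s_ie_{j(i)}$. Its last coordinate is $1$ for $i<n$ and $1-n$ for $i=n$. Then $\sum_ia_i=0$ and $|a_i|\le n$.

**Cones.** Choose unit vectors $u_w\in\mathbb R^{12p}$, indexed by $w\in\{\pm1\}^p$, with $|\langle u_w,u_{w'}\rangle|\le1/2$ for $w\ne w'$. Normalized random sign vectors work, since by Hoeffding's inequality they fail with probability at most $4^pe^{-12p/8}<1$.

For $w\neq w'$ we have $\langle u_w,y\rangle^2+\langle u_{w'},y\rangle^2\le1.5|y|^2$. So the open cones
$$
K_w=\{y:\langle u_w,y\rangle^2>0.8|y|^2\}
$$
have closures that meet only at the origin.

Fix a smooth $\chi:\mathbb R\to[0,1]$ that equals $0$ on $(-\infty,0.8]$ and $1$ on $[0.9,\infty)$. Define $Q_w(0)=0$ and
$$
Q_w(y)=\chi\Big(\frac{\langle u_w,y\rangle^2}{|y|^2}\Big)\int_0^{|y|}\min\{t,1\}\,dt .
$$
The first factor has gradient $O(1/|y|)$ and Hessian $O(1/|y|^2)$. The second is at most $|y|\min\{|y|,1\}$, and its gradient is $1$-Lipschitz with norm $\min\{|y|,1\}$. Hence $\nabla Q_w$ is $O(1)$-Lipschitz, has norm $O(\min\{|y|,1\})$, and vanishes off $K_w$. Because the cones are disjoint, the same bounds hold for any combination of the $Q_w$ with coefficients in $[-1,1]$.

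**Trigger.** For $\nu\in\mathbb Z^{p+1}$, define $w(\nu)\in\{\pm1\}^p$ by $w(\nu)_j=-1$ if $\nu_j>0$, and $w(\nu)_j=1$ otherwise. Fix a smooth $\psi:\mathbb R\to[0,1]$ that equals $1$ near $0$ and $0$ on $[1/9,\infty)$. Set
$$
\Psi(z)=\sum_{\nu:\ \nu_{p+1}\equiv k_0\ (\mathrm{mod}\ n)}\psi(|z/\lambda-\nu|^2)\,u_{w(\nu)},\qquad J(y)=\frac y{\sqrt{1+|y|^2}} .
$$
The summands have disjoint supports. Thus $|\Psi|\le1$, $\|D\Psi\|=O(\lambda^{-1})$ and $\|D^2\Psi\|=O(\lambda^{-2})$. Also $D\Psi=0$ on $\lambda\mathbb Z^{p+1}$. The map $J$ and its first two derivatives are $O(1)$, and $DJ(0)=I$.

**Components.** Define
$$
f_i(z,y)=\frac\mu2|y|^2-\frac{\langle a_i,z\rangle}n-s_i\sum_ww_{j(i)}Q_w(y)-s_i\lambda^2\langle\Psi(z),J(y)\rangle .
$$
The signs cancel within each group, so $F=\mu|y|^2/2$. By the bounds above, there is an absolute $C_0$ such that every $f_i$ is $C_0$-smooth and $|\xi_i|\le C_0$. Start at the minimizer $(0,0)$.

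By induction, $z$ stays on the lattice and equals $0$ at every epoch start. Within an epoch,
$$
z_k=\lambda\sum_{l\le k}a_{\pi(l)}.
$$
The last coordinate of $z_k/\lambda$ is congruent to $k$ modulo $n$. So for $0\le k<n$, we have $\Psi(z_k)=0$ unless $k=k_0$.

Also $|y_{k+1}|\le(1-\gamma\mu)|y_k|+\gamma C_0$. Therefore $|y_k|\le C_0/\mu\le n$ at all times.

Fix an epoch and condition on its past.

### 4.2 The first half erases the previous state

We claim that, with probability $1-o(1)$,
$$
|y_{k_0}|\le n^{-8}.\tag{14}
$$
If $y_0$ lies in no cone, each of the first $k_0$ steps multiplies it by $1-\gamma\mu$, and (14) follows.

Suppose $y_0\in K_w$, and write $X=\nabla Q_w$. For $|\theta|\le1$, the map $y\mapsto(1-\gamma\mu)y+\gamma\theta X(y)$ is injective, because $\gamma=o(1)$. It maps the complement of $K_w$ onto itself, so it maps $K_w$ into $K_w$. Thus, for $k<k_0$,
$$
y_{k+1}=(1-\gamma\mu)y_k+\gamma\theta_{k+1}X(y_k),\qquad\theta_k=s_{\pi(k)}w_{j(\pi(k))}.
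$$
Put $T_k=\gamma\sum_{l\le k}\theta_l$. By (S2) and a union bound, $\max_k|T_k|\le\eta$ with probability $1-o(1)$. Work on this event.

Let $G_t$ be the flow of $X$. The field $X$ is $O(1)$-Lipschitz and $X(0)=0$. For $|t|\le1$, Grönwall's inequality shows that $G_t-\mathrm{id}$ is $O(|t|)$-Lipschitz and that $G_t(y)=y+tX(y)+O(t^2|y|)$. Hence
$$
y_{k+1}=G_{\gamma\theta_{k+1}}(y_k)+E_k,\qquad E_k=-\gamma\mu y_k+O(\gamma^2|y_k|).
$$
Set $\hat y_k=G_{-T_k}(y_k)$, so that $y_k=\hat y_k+O(\eta|\hat y_k|)$. The group property of the flow and (13) give
$$
\hat y_{k+1}=\hat y_k+E_k+O(\eta|E_k|)=(1-\gamma\mu)\hat y_k+o(\gamma\mu|\hat y_k|).
$$
Therefore $|y_{k_0}|\le2e^{-\gamma\mu k_0/2}\,n\le n^{-8}$, proving (14).

### 4.3 The trigger selects a biased cone

Let $\nu=z_{k_0}/\lambda$ and $Y=\sum_{j\le p}|\nu_j|$. Call a pair *split* if exactly one of its members is used in the first $k_0$ steps. Let $N_j$ count the split pairs in group $j$.

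Each pair is split with probability $2k_0(n-k_0)/(n(n-1))\ge1/2$, so $\sum_j\mathbb EN_j\ge n/5$. Given the number of used members of every pair, $\nu_j$ is a sum of $N_j$ independent uniform signs. Its conditional second moment is $N_j$, and its conditional fourth moment is at most $3N_j^2$. By Hölder's inequality, its conditional absolute mean is at least
$$
\sqrt{N_j/3}\ge N_j\sqrt{p/(3n)}.
$$
Consequently,
$$
\mathbb EY\ge\sqrt{np}/9,\qquad\mathbb EY^2\le p\sum_j\mathbb EN_j\le np/2 .
$$
The Paley–Zygmund inequality gives
$$
\mathbb P\big(Y\ge\sqrt{np}/18\big)\ge1/162.\tag{15}
$$

From now on let $w=w(\nu)$, and define $\theta_k=s_{\pi(k)}w_{j(\pi(k))}$ with this $w$. The signs in each group sum to zero, so $\sum_{k>k_0}\theta_k=Y$.

Let $\bar\theta$ be the mean of $\theta_k$ over $k>k_0+1$. On the event in (15),
$$
\bar\theta\ge2(Y-1)/n\ge3\mu .
$$
Apply (S2) conditionally on the first $k_0+1$ indices. With probability $1-o(1)$,
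$$
\gamma\Big|\sum_{l=k_0+2}^k(\theta_l-\bar\theta)\Big|\le\eta\qquad\text{for all }k\le n.\tag{16}
$$
Also $s_{\pi(k_0+1)}\ne0$ with probability at least $1-1/n$. This event and those in (14), (15) and (16) hold together with probability at least $1/200$. Assume that they all hold.

Since $\Psi(z_{k_0})=u_w$, the next step gives
$$
y_{k_0+1}=\pm\gamma\lambda^2u_w+O(n^{-8}),\qquad\gamma\lambda^2\ge n^{-5}.
$$
Thus $|y_{k_0+1}|\ge n^{-5}/2$ and $\langle u_w,y_{k_0+1}\rangle^2>0.9|y_{k_0+1}|^2$.

### 4.4 The second half amplifies the displacement

In this smaller cone the cutoff equals $1$, so the remaining updates are radial. With $r_k=|y_k|$,
$$
r_{k+1}=(1-\gamma\mu)r_k+\gamma\theta_{k+1}\min\{r_k,1\}\qquad(k_0<k<n).
$$
Define $W(r)=\log r$ for $r\le1$ and $W(r)=r-1$ for $r\ge1$. Write $W_k=W(r_k)$ and $W_k^+=\max\{W_k,0\}$.

We have $W'(r)=1/\min\{r,1\}$, $|W''(r)|\le r^{-2}$ almost everywhere, and $|r_{k+1}-r_k|\le2\gamma r_k$. Taylor's formula gives
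$$
W_{k+1}=W_k+\gamma\theta_{k+1}-\gamma\mu(1+W_k^+)+O(\gamma^2).
$$
Define
$$
U_{k_0+1}=W_{k_0+1},\qquad U_{k+1}=U_k+\gamma\bar\theta-\gamma\mu(1+W_k^+).
$$
By (13) and (16), $|U_k-W_k|\le\eta+O(n\gamma^2)\le1/2$. Since $\bar\theta\ge3\mu$, there are two cases.

- If $U_k\le1/2$, then $W_k\le1$, so $U_{k+1}\ge U_k+\gamma\mu$.
- If $U_k>1/2$, then $U_{k+1}\ge(1-\gamma\mu)U_k+\frac32\gamma\mu\ge1/2$.

Initially $U_{k_0+1}\ge-5\log n-1$. By time $k\ge3n/4$, at least $n/5$ further steps have passed, and $\gamma\mu n/5=8\log n$. Hence $U_k\ge1/2$ and $W_k\ge0$. We conclude that
$$
|\nabla F(z_k,y_k)|=\mu r_k\ge\mu\asymp\sqrt{\bar d/n}\qquad(3n/4\le k\le n).
$$

### 4.5 Rescaling

Call the step size just used $\gamma_0$. It satisfies $\gamma_0\asymp\log n/\sqrt{n\bar d}$. Given $\gamma,L,\sigma$ with $\gamma L\ge C_0\gamma_0$, set
$$
\kappa=\sigma/C_0,\qquad\alpha=\kappa\gamma/\gamma_0,\qquad\tilde f_i(x)=\kappa\alpha f_i(x/\alpha).
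$$
These functions have smoothness constant at most $C_0\gamma_0/\gamma\le L$ and noise at most $\sigma$. Their RR iterates with step $\gamma$ are $\alpha$ times the iterates above, and the gradients are multiplied by $\kappa$. This proves Theorem 3. ∎

## 5. Proof of Corollary 4

For (a), apply Theorem 1 with $1/(\gamma L)=C(\Lambda+\sqrt{n\Theta}+M)$. For (b), apply Theorem 2 with $1/(\gamma L)=C(d+\sigma^2/\varepsilon^2)\log n$. In both cases take $T=1+\lceil C\Delta/(\gamma n\varepsilon^2)\rceil$.

For (c), suppose that $\gamma$ and $K=nT$ achieve $\operatorname{Err}\le\varepsilon^2$ on every instance. We test them on three instances.

**A long slope.** In one dimension, let all components equal $F$, where
$$
F'(x)=-g+L(x-\gamma Kg)^+,\qquad g=\Big(\frac{\Delta}{\gamma K+1/(2L)}\Big)^{1/2}.
$$
Start at $0$. Then $F(0)-\inf F=\Delta$ and $\operatorname{Err}=g^2$. Since $\varepsilon^2\le L\Delta$, this forces
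$$
K\ge\frac{\tau}{2\gamma L}.\tag{17}
$$

**A noisy quadratic.** As in [8], take $f_i(x)=L'x^2/2+\sigma s_ix$, started at $0$. Here the signs are those of Section 4.1 and $L'=\min\{L,1/(2\gamma)\}$. Within an epoch,
$$
x_k=(1-\gamma L')^kx_0-\gamma\sigma\sum_{j=1}^n\alpha_js_{\pi(j)},
$$
where $\alpha_j=(1-\gamma L')^{k-j}$ for $j\le k$ and $\alpha_j=0$ otherwise. For $n/4\le k\le n/2$,
$$
\operatorname{Var}\sum_j\alpha_js_{\pi(j)}
=\frac{\sum_is_i^2}{n-1}\Big(\sum_j\alpha_j^2-\frac{(\sum_j\alpha_j)^2}n\Big)
\ge\frac12\sum_j\alpha_j^2\gtrsim\min\Big\{n,\frac1{\gamma L'}\Big\}.
$$
Thus $\operatorname{Err}\gtrsim\sigma^2\min\{\gamma^2L^2n,\gamma L,1\}$. Since $\varepsilon^2\le c\sigma^2$, this forces $1/(\gamma L)\gtrsim M$.

**The instance of Theorem 3.** If $d\ge n^{1/3}$, Theorem 3 and $\varepsilon^2\le c\sigma^2\bar d/n$ force
$$
1/(\gamma L)\gtrsim\sqrt{n\bar d}/\log n.
$$
If $d<n^{1/3}$, the condition on $\varepsilon$ gives $M\ge n^{2/3}\ge\sqrt{nd}$. The same inequality then follows from the quadratic instance.

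Combining these bounds with (17) and $K\ge n$ proves (c). ∎
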